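\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}

\newcommand{\p}{\mathbf{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\dm}{\,\mathrm{d}\mu(z)}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Convergence of the non-local Tug-of-War]
{A short proof of convergence for the non-local Tug-of-War with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewicka proved that the values of the non-local Tug-of-War with noise converge
uniformly, along subsequences, to viscosity solutions of the Dirichlet problem for
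the geometric fractional $\p$-Laplacian, when the domain $\D$ has the exterior cone
property and the data are bounded and uniformly continuous.

We give a short, self-contained proof. It rests on the observation that, for a small
$\gamma>0$, the function $(1+\One_\D(x))|x-\xi|^\gamma$ is a supersolution of the
$\epsilon$-dynamic programming principle in all of $\D$, whenever $\xi$ is at
distance at least $2\epsilon$ from $\D$. Comparison with this function replaces the
probabilistic boundary regularity argument and its iteration over scales. It also
yields an explicit approximate modulus of continuity.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq 2$, $\p\in[2,\infty)$ and $s\in(\frac12,1)$. The geometric fractional
$\p$-Laplacian of Bjorland, Caffarelli and Figalli \cite{BCF2} integrates the second
differences of a function over a cone pointing along its gradient. Where
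$\nabla u(x)\neq0$, it is given by:
\begin{equation}\label{op}
\begin{split}
\Delta_\p^su(x)&\doteq\frac{(2-2s)(N+\p-2)}{|\Sigma|}\,\LL u(x),\\
\LL u(x)&\doteq\int_{T(\frac{\nabla u(x)}{|\nabla u(x)|})}
\big(u(x+z)+u(x-z)-2u(x)\big)\dm.
\end{split}
\end{equation}
Here $\mathrm{d}\mu(z)=|z|^{-N-2s}\,\mathrm{d}z$, the cone with unit axis $y$ is
$T(y)=\{z\neq0;~\angle(y,z)<\alpha\}$, and $|\Sigma|$ is the area of the cap
$\Sigma=T(e_1)\cap\{|z|=1\}$. The aperture $\alpha\in(0,\frac\pi2]$ is chosen so that
$\int_\Sigma z_1^2\,\mathrm{d}\sigma=(\p-1)\int_\Sigma z_2^2\,\mathrm{d}\sigma$,
although our arguments apply to every $\alpha$ in this range. For an open, bounded
set $\D\subset\R^N$, we consider the problem:
\begin{equation}\label{dir}
\Delta_\p^su=0~\mbox{ in }\D,\qquad u=F~\mbox{ in }\R^N\setminus\D.
\end{equation}

As in \cite{Lew}, a bounded $u\in C(\R^N)$ is a \emph{viscosity subsolution} in $\D$
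if the following holds. Whenever $x\in\D$, $r>0$ and $\phi\in C^2(\R^N)$ satisfy
$\phi(x)=u(x)$, $\nabla\phi(x)\neq0$ and $\phi>u$ on $\bar B_r(x)\setminus\{x\}$, then:
\begin{equation}\label{visc}
\LL\tilde\phi(x)\geq0,\qquad\mbox{where }\;
\tilde\phi\doteq\One_{\bar B_r(x)}\,\phi+\One_{\R^N\setminus\bar B_r(x)}\,u.
\end{equation}
It is a \emph{viscosity solution} of (\ref{dir}) if $u$ and $-u$ are subsolutions and
$u=F$ outside $\D$.

Tug-of-War games were introduced for the $\infty$-Laplacian in \cite{PSSW}, for the
$\p$-Laplacian in \cite{PS}, and for the fractional $\infty$-Laplacian in \cite{BCF}.
Lewicka \cite{Lew} constructed the game associated with (\ref{dir}) and proved
convergence of its values. Our aim is to give a simpler proof of her theorem.

\subsection{The dynamic programming principle and the main theorem}
Write $T^\epsilon(y)=T(y)\cap\{|z|>\epsilon\}$. In each round of the game, the winner
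of a fair coin toss selects a unit vector $y$, and the token makes a random jump
distributed by the normalised measure $\mu$ on $T^\epsilon(y)$. The payoff is the
value of $F$ at the first position outside $\D$. The corresponding average and
dynamic programming principle are:
$$\A_\epsilon u(x)\doteq\frac12\Big(\sup_{|y|=1}\fint_{T^\epsilon(y)}u(x+z)\dm
+\inf_{|y|=1}\fint_{T^\epsilon(y)}u(x+z)\dm\Big),$$
\begin{equation}\label{dpp}\tag*{$\mathrm{(DPP)}_\epsilon$}
u_\epsilon=\A_\epsilon u_\epsilon~\mbox{ in }\D,\qquad
u_\epsilon=F~\mbox{ in }\R^N\setminus\D.
\end{equation}
The set $\D$ satisfies the \emph{exterior cone condition} if there is a finite solid
cone $\mathcal{C}$ with vertex $0$ such that each $x\in\partial\D$ admits a rotation
$S_x$ with $x+S_x\mathcal{C}\subset\R^N\setminus\D$. The following statement collects
Theorem 5.1, Lemma 7.1 and Corollary 9.5 of \cite{Lew}.

\begin{theorem}\label{main}
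Let $\D\subset\R^N$ be open and bounded, and let $F:\R^N\setminus\D\to\R$ be bounded
and Borel.
\begin{enumerate}[leftmargin=8mm]
\item[(i)] For each $\epsilon>0$, the problem \ref{dpp} has exactly one bounded Borel
solution $u_\epsilon$. It equals both the lower and the upper value of the game.
\item[(ii)] Assume that $\D$ satisfies the exterior cone condition and that $F$ is
uniformly continuous. Then every sequence $\epsilon_k\to0$ has a subsequence along
which $u_{\epsilon_k}$ converge, uniformly in $\R^N$, to a viscosity solution of
(\ref{dir}).
\end{enumerate}
\end{theorem}

\subsection{The barrier and its relation to earlier work}
The main difficulty is to control $u_\epsilon$ near $\partial\D$, uniformly in
$\epsilon$. The proof in \cite[Sections 8 and 9]{Lew} starts from the barrier
$\min\{2^t,|x|^{-t}\}$ of \cite{BCF2}, with $t$ large. This barrier is transferred to
$\A_\epsilon$ by an asymptotic expansion and then converted into a bound on exit
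probabilities from an annulus. Strategies are concatenated over many annuli, with a
separate estimate for the jumps that skip a scale. For the local $\p$-Laplacian there
are analytic convergence proofs \cite{dTMP} in the spirit of Barles and Souganidis
\cite{BS}; see also the recent general framework \cite{dTRR}. The convergence theorem
of \cite{BS}, however, requires a comparison principle for the limit problem, which
is not available for (\ref{dir}) with the above notion of solution.

We use instead one explicit supersolution of the equation in \ref{dpp}:
$$w(x)=\big(1+\One_\D(x)\big)\,|x-\xi|^\gamma.$$
In the infimum defining $\A_\epsilon w(x)$, take the cone aimed at $\xi$. This choice
cancels the first order contribution of the supremum, and leaves an error
proportional to $\gamma$. The same cone also contains a ball of radius comparable to
$|x-\xi|$ lying outside $\D$, where $w$ has been halved. The resulting gain does not
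shrink with $\gamma$, so it beats the error when $\gamma$ is small. Both terms scale
in the same way, and hence no iteration is needed.

The ingredients of $w$ have precedents. Small powers serve as non-local barriers in
Caffarelli and Silvestre \cite[Section 3]{CS}. For linear operators, the indicator of
a $C^1$ domain is known to be a strict supersolution \cite[Lemma B.4.1]{FR}. Aiming
at a fixed point is the basic strategy of \cite{PSSW}. Closest in overall design is
the work of Felmer and Topp \cite{FT} on linear, zero order approximations of the
fractional Laplacian. They obtain equicontinuity by comparison with translates and
with barriers that accommodate a jump at the boundary. What we add is that the single
function $w$ works for the nonlinear average $\A_\epsilon$, at all scales and in
non-smooth domains.

A second simplification concerns the expansion of $\A_\epsilon$. As in
\cite{dTEL,Lew}, we use that the linear part of $u$ penalises, quadratically, any
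deviation of $y$ from the gradient direction. To compare the integrals over two
cones, \cite{Lew} rotates the integrand and tracks its modulus of continuity. We keep
the integrand fixed and bound the symmetric difference of the cones. No continuity is
then needed away from $x$, so one estimate serves both for the expansion and for the
passage to the viscosity limit.

\subsection{Outline of the paper}
Section \ref{sec_exp} contains the expansion. In sections \ref{sec_dpp},
\ref{sec_visc} and \ref{sec_game} we solve \ref{dpp}, identify the uniform limits of
its solutions, and compute the value of the game. These three steps follow standard
lines, as in \cite{BS,Lew,PSSW}, and are proved in full. The barrier is verified in
section \ref{sec_bar}, and convergence follows in section \ref{sec_equi}. No result
of the cited papers is used, and probability appears only in section \ref{sec_game}.

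\section{The cone integrals and an asymptotic expansion}\label{sec_exp}

Throughout, $y$ ranges over unit vectors, $\|\cdot\|_\infty$ is the supremum norm,
and $C$ denotes constants depending only on $N,s,\alpha$. Since $1<2s<2$, we have:
$$H\doteq\int_{\R^N}h(z)\dm<\infty,\qquad\mbox{where }\;h(z)\doteq\min\{|z|,|z|^2\}.$$
In particular, $\A_\epsilon u$ and the integrals:
$$I_y^\epsilon u(x)\doteq\int_{T^\epsilon(y)}\big(u(x+z)-u(x)\big)\dm$$
are finite for every Borel $u$ of linear growth, meaning that $u(x)/(1+|x|)$ is
bounded. The operator $\A_\epsilon$ is monotone, commutes with translations, and
satisfies $\A_\epsilon(au+b)=a\A_\epsilon u+b$ for all $a,b\in\R$. As
$\mu(T^\epsilon(y))=\frac{|\Sigma|}{2s}\epsilon^{-2s}$, we get:
\begin{equation}\label{AI}
\A_\epsilon u(x)-u(x)=\frac{s\epsilon^{2s}}{|\Sigma|}
\Big(\sup_yI_y^\epsilon u(x)+\inf_yI_y^\epsilon u(x)\Big).
\end{equation}
The symmetry of the cone about its axis gives:
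\begin{equation}\label{drift}
\int_{T^\epsilon(y)}z\dm=\beta\epsilon^{1-2s}y,\qquad\mbox{where }\;
\beta\doteq\frac{1}{2s-1}\int_\Sigma z_1\,\mathrm{d}\sigma>0.
\end{equation}

\begin{theorem}\label{th_exp}
Let $u:\R^N\to\R$ be bounded and Borel, and let $x\in\R^N$. Assume that for some
vector $q\neq0$ and some $M\geq0$:
\begin{equation}\label{rem}
|u(x+z)-u(x)-\langle q,z\rangle|\leq Mh(z)\qquad\mbox{for all }\;z\in\R^N.
\end{equation}
Then for every $\epsilon>0$:
$$\Big|\A_\epsilon u(x)-u(x)-\frac{s\epsilon^{2s}}{|\Sigma|}\LL u(x)\Big|
\leq C\Big(M\epsilon^2+\frac{M^2}{|q|}\epsilon^{4s-1}\Big).$$
\end{theorem}

\begin{proof}
Put $e=q/|q|$. Every $z$ in the symmetric difference $T(y)\triangle T(e)$ satisfies
$|\angle(e,z)-\alpha|\leq\angle(y,e)\leq\frac\pi2|y-e|$. These directions form a band
on the unit sphere, of area at most $C|y-e|$. Since $h$ is radial, it follows that
$\int_{T(y)\triangle T(e)}h\,\mathrm{d}\mu\leq C|y-e|$. By (\ref{drift}), (\ref{rem})
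and the identity $\langle q,y-e\rangle=-\frac12|q||y-e|^2$, we obtain:
$$I_y^\epsilon u(x)-I_e^\epsilon u(x)\leq
-\frac\beta2\epsilon^{1-2s}|q||y-e|^2+CM|y-e|\leq C\frac{M^2}{|q|}\epsilon^{2s-1}.$$
Thus $\sup_yI_y^\epsilon u(x)$ differs from $I_e^\epsilon u(x)$ by at most the last
quantity. Applying this to $-u$, the same is true of $\inf_yI_y^\epsilon u(x)$ and
$I_{-e}^\epsilon u(x)$. Finally, (\ref{rem}) gives:
$$\big|I_e^\epsilon u(x)+I_{-e}^\epsilon u(x)-\LL u(x)\big|
\leq2M\int_{\{|z|\leq\epsilon\}}|z|^2\dm=CM\epsilon^{2-2s},$$
and the claim follows from (\ref{AI}).
\end{proof}

\begin{remark}
Condition (\ref{rem}) holds with $q=\nabla u(x)$ for every bounded $u$ that is $C^2$
near $x$. We thus recover the expansion \cite[(1.4)]{Lew}, in the form:
$$\A_\epsilon u(x)=u(x)+\frac{s\,\epsilon^{2s}}{(2-2s)(N+\p-2)}\Delta_\p^su(x)
+O(\epsilon^2+\epsilon^{4s-1}).$$
In \cite{Lew} this rate is obtained for $u$ Lipschitz away from $x$. For fixed $s$,
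the expansion \cite[(1.5)]{Lew} follows too, since the two local averages added there
equal $u(x)+O(\epsilon^2)$. Its uniformity as $s\to1$ is a separate result, which
plays no role in Theorem \ref{main} and which we do not reprove.
\end{remark}

\section{Comparison and solvability for the dynamic programming principle}
\label{sec_dpp}

From now on, $\D$ is open and bounded, with diameter $d$.

\begin{theorem}\label{th_dpp}
For every bounded Borel $F$ and every $\epsilon>0$, the problem \ref{dpp} has a
unique bounded Borel solution $u_\epsilon$. It is continuous in $\D$, depends
monotonically on $F$, and satisfies $\|u_\epsilon\|_\infty\leq\|F\|_\infty$.
\end{theorem}

A jump longer than $\epsilon+d$ always leaves $\D$. Hence, for all $x\in\D$ and all $y$:
\begin{equation}\label{theta}
\fint_{T^\epsilon(y)}\One_\D(x+z)\dm\leq
\theta\doteq1-\Big(\frac{\epsilon}{\epsilon+d}\Big)^{2s}<1.
\end{equation}
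Consequently, for every constant $m\geq0$:
\begin{equation}\label{contr}
v-w\leq m\One_\D~\mbox{ in }\R^N\quad\implies\quad
\A_\epsilon v-\A_\epsilon w\leq\theta m~\mbox{ in }\D.
\end{equation}

\begin{lemma}\label{comp}
Let $G\subset\D$ and let $v,w$ be Borel functions of linear growth. If
$v\leq\A_\epsilon v$ and $\A_\epsilon w\leq w$ in $G$, and if $v\leq w$ outside $G$,
then $v\leq w$ in $\R^N$.
\end{lemma}

\begin{proof}
The number $m=\sup(v-w)^+$ is finite because $G$ is bounded. By (\ref{contr}) we have
$m\leq\theta m$, so $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_dpp}]
Let $k_y\in L^1(\R^N)$ be the density of the normalised measure $\mu$ on
$T^\epsilon(y)$. Each $k_y$ is a rotation of $k_{e_1}$, so for bounded Borel $v$:
\begin{equation}\label{cont}
\Big|\int_{\R^N}\big(v(x+z)-v(x'+z)\big)k_y(z)\,\mathrm{d}z\Big|
\leq\|v\|_\infty\sup_{|a|=|x-x'|}\|k_{e_1}(\cdot+a)-k_{e_1}\|_{L^1}.
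\end{equation}
The right hand side is independent of $y$ and tends to $0$ with $|x-x'|$. Hence
$\A_\epsilon v$ is continuous. Consider the complete metric space of Borel functions
$v$ with $v=F$ outside $\D$ and $\|v\|_\infty\leq\|F\|_\infty$. Replacing $v$ by
$\A_\epsilon v$ in $\D$ maps this space to itself, and is a contraction by
(\ref{contr}). Its fixed point solves \ref{dpp}. Uniqueness and monotonicity follow
from Lemma \ref{comp}.
\end{proof}

\section{Uniform limits are viscosity solutions}\label{sec_visc}

\begin{theorem}\label{th_visc}
Assume that $\epsilon_k\to0$ and that the solutions $u_k\doteq u_{\epsilon_k}$
converge uniformly to $u\in C(\R^N)$. Then $u$ is a viscosity solution of (\ref{dir}).
\end{theorem}

\begin{proof}
{\bf 1.} Clearly $u$ is bounded and equals $F$ outside $\D$. Since $\A_\epsilon$ is
odd, it suffices to show that $u$ is a subsolution. Let $x,r,\phi$ be as in
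(\ref{visc}). On $\bar B_r(x)$, the function $u-\phi$ has the strict maximum $0$ at
$x$. The $u_k$ converge uniformly and are continuous in $\D$. Hence, for large $k$,
the function $u_k-\phi$ attains its maximum $c_k$ over $\bar B_r(x)$ at some
$x_k\in\D$, with $x_k\to x$ and $c_k\to0$. Set:
$$\phi_k\doteq\One_{\bar B_r(x)}\,(\phi+c_k)+\One_{\R^N\setminus\bar B_r(x)}\,u_k.$$
Then $\phi_k\geq u_k$ with equality at $x_k$, so that
$\A_{\epsilon_k}\phi_k(x_k)\geq\A_{\epsilon_k}u_k(x_k)=\phi_k(x_k)$.

\smallskip

{\bf 2.} For large $k$, the function $\phi_k$ satisfies (\ref{rem}) at $x_k$, with
$q_k=\nabla\phi(x_k)\to\nabla\phi(x)\neq0$ and with $M$ independent of $k$. This
follows from Taylor's formula when $|z|\leq r/2$, and from the uniform boundedness of
$\phi_k$ otherwise. Theorem \ref{th_exp} and step 1 now give
$\liminf_{k\to\infty}\LL\phi_k(x_k)\geq0$.

It remains to pass to the limit in the integral (\ref{op}) defining
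$\LL\phi_k(x_k)$, whose integrand is bounded in absolute value by $2Mh$. We have
$\phi_k(x_k\pm z)\to\tilde\phi(x\pm z)$ whenever $|z|\neq r$, and the indicators of
$T(q_k/|q_k|)$ converge almost everywhere to that of
$T(\nabla\phi(x)/|\nabla\phi(x)|)$. By dominated convergence,
$\LL\tilde\phi(x)=\lim_{k\to\infty}\LL\phi_k(x_k)\geq0$.
\end{proof}

\section{The value of the Tug-of-War game}\label{sec_game}

We recall the game of \cite{Lew}. Let $z_1,i_1,z_2,i_2,\ldots$ be independent random
variables, where $z_n$ is distributed by the normalised measure $\mu$ on $T^1(e_1)$,
and $i_n$ is uniform on $\{I,II\}$. Let $\mathcal{F}_n$ be generated by the first $n$
pairs. Fix rotations $R_y$, Borel in $y$, with $R_ye_1=y$. A strategy is a sequence
of Borel maps assigning a unit vector to the history of the game. Given a starting
point $x$ and strategies $\sigma_I,\sigma_{II}$, put:
$$X_0=x,\qquad X_n=X_{n-1}+\epsilon R_{y_n}z_n,\qquad
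\tau=\min\{n\geq0;~X_n\notin\D\},$$
where $y_n$ is the vector prescribed by $\sigma_{i_n}$ after $n-1$ rounds. By
(\ref{theta}) we have $\mathbb{P}(\tau>n)\leq\theta^n$, so $\tau$ is almost surely
finite. The lower and upper values are:
$$u_I^\epsilon(x)\doteq\sup_{\sigma_I}\inf_{\sigma_{II}}\E[F(X_\tau)],\qquad
u_{II}^\epsilon(x)\doteq\inf_{\sigma_{II}}\sup_{\sigma_I}\E[F(X_\tau)].$$

\begin{lemma}\label{game}
For every $\epsilon>0$, both $u_I^\epsilon$ and $u_{II}^\epsilon$ equal $u_\epsilon$.
\end{lemma}

\begin{proof}
The function $g(x,y)=\fint_{T^\epsilon(y)}u_\epsilon(x+z)\dm$ is continuous in $y$ by
dominated convergence, and continuous in $x$, uniformly in $y$, by (\ref{cont}). Fix
$\delta>0$ and a dense sequence of unit vectors. At position $X_n$, let Player II
choose the first vector $\bar y$ of this sequence with
$g(X_n,\bar y)<\inf_yg(X_n,y)+\delta$. This is a Borel strategy. Against any
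$\sigma_I$, on the event $\{\tau>n\}$ we have:
$$\E\big[u_\epsilon(X_{n+1})\mid\mathcal{F}_n\big]
\leq\A_\epsilon u_\epsilon(X_n)+\delta=u_\epsilon(X_n)+\delta.$$
Summation gives
$\E[u_\epsilon(X_{n\wedge\tau})]\leq u_\epsilon(x)+\delta/(1-\theta)$. Letting
$n\to\infty$ and then $\delta\to0$, we get $u_{II}^\epsilon\leq u_\epsilon$.
Symmetrically $u_\epsilon\leq u_I^\epsilon$, while
$u_I^\epsilon\leq u_{II}^\epsilon$ by definition.
\end{proof}

\section{The barrier function}\label{sec_bar}

We use only the following exterior corkscrew property, for some $\kappa\in(0,1)$:
\begin{equation}\label{cork}
\begin{array}{c}
\mbox{every ball $B_r(\xi)$ with $\xi\notin\D$ and $r>0$ contains}\\
\mbox{an open ball of radius $\kappa r$ that is disjoint from $\D$.}
\end{array}
\end{equation}
It follows from the exterior cone condition. Indeed, let $\mathcal{C}$ contain a ball
of radius $r_0$ and lie in $B_\ell(0)$, where $\ell\geq d$. If $r>d$, one of the two
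balls $B_{r/4}(\xi\pm\frac34re_1)$ misses $\D$. If $r\leq d$, then either
$B_{r/2}(\xi)$ misses $\D$, or it contains some $x\in\partial\D$, in which case
$x+\frac{r}{2\ell}S_x\mathcal{C}\subset B_r(\xi)\setminus\D$. Thus (\ref{cork}) holds
with $\kappa=\min\{\frac14,\frac{r_0}{2\ell}\}$.

\begin{theorem}\label{th_bar}
Assume (\ref{cork}). There is $\gamma\in(0,1]$, depending only on
$N,s,\alpha,\kappa$, such that whenever $\epsilon>0$ and
$\mathrm{dist}(\xi,\D)\geq2\epsilon$, the function:
$$w(x)\doteq\big(1+\One_\D(x)\big)\,|x-\xi|^\gamma$$
satisfies $\A_\epsilon w\leq w$ in $\D$.
\end{theorem}

\begin{proof}
We may take $\xi=0$. Let $\psi=|\cdot|^\gamma$, with $\gamma\in(0,1]$ to be chosen.
Fix $x\in\D$ and write $x=\rho e$, where $|e|=1$ and $\rho\geq2\epsilon$.

\smallskip

{\bf 1.} For $\zeta\in\R^N$, the quantity $|e+\zeta|-1-\langle e,\zeta\rangle$ is at
most $2|\zeta|$. It is also at most $\frac12|\zeta|^2$, because
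$|e+\zeta|\leq\frac12(1+|e+\zeta|^2)$. Taking $\zeta=z/\rho$ and using
$t^\gamma-1\leq\gamma(t-1)$ for $t\geq0$, we get:
$$\psi(x+z)-\psi(x)\leq\gamma\rho^{\gamma-1}\langle e,z\rangle
+2\gamma\rho^\gamma h(z/\rho).$$
We integrate over $T^\epsilon(y)$ and over $T^\epsilon(-e)$, and add the results. By
(\ref{drift}) and since $\int h(z/\rho)\dm=H\rho^{-2s}$, it follows that for every $y$:
\begin{equation}\label{loss}
\begin{split}
I_y^\epsilon\psi(x)+I_{-e}^\epsilon\psi(x)
&\leq\gamma\rho^{\gamma-1}\beta\epsilon^{1-2s}\big(\langle e,y\rangle-1\big)
+4\gamma H\rho^{\gamma-2s}\\
&\leq4\gamma H\rho^{\gamma-2s}.
\end{split}
\end{equation}

\smallskip

{\bf 2.} Let $r=\frac\rho2\sin\alpha$. Every $v\in B_r(0)$ satisfies
$\epsilon\leq\frac\rho2<|v-x|<2\rho$ and
$\angle(-e,v-x)\leq\arcsin(|v|/\rho)<\alpha$. Hence
$B_r(0)\subset x+T^\epsilon(-e)$. By (\ref{cork}) there is a ball
$B=B_{\kappa r}(a)\subset B_r(0)\setminus\D$. On $B$ we have
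$\psi(v)\geq\rho^{\gamma-1}|v|$. Moreover
$\int_B|v|\,\mathrm{d}v\geq\int_{B_{\kappa r}(0)}|v|\,\mathrm{d}v$, because
$|a+v|+|a-v|\geq2|v|$. Therefore:
\begin{equation}\label{gain}
\int_{T^\epsilon(-e)}\big(\psi\One_{\R^N\setminus\D}\big)(x+z)\dm
\geq\frac{\rho^{\gamma-1}}{(2\rho)^{N+2s}}\int_{B_{\kappa r}(0)}|v|\,\mathrm{d}v
=c\,\rho^{\gamma-2s},
\end{equation}
where $c=2^{-N-2s}(\frac\kappa2\sin\alpha)^{N+1}\int_{B_1(0)}|v|\,\mathrm{d}v>0$ does
not depend on $\gamma$.

\smallskip

{\bf 3.} We have $w=2\psi-\psi\One_{\R^N\setminus\D}$, where the subtracted term is
nonnegative and vanishes at $x$. Thus (\ref{loss}) and (\ref{gain}) yield:
$$\sup_yI_y^\epsilon w(x)+\inf_yI_y^\epsilon w(x)
\leq\sup_y\big(I_y^\epsilon w(x)+I_{-e}^\epsilon w(x)\big)
\leq(8\gamma H-c)\,\rho^{\gamma-2s}.$$
By (\ref{AI}), it suffices to take $\gamma=\min\{1,\frac{c}{8H}\}$.
\end{proof}

\section{Approximate equicontinuity and convergence}\label{sec_equi}

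\begin{theorem}\label{th_equi}
Assume (\ref{cork}) and let $\gamma$ be as in Theorem \ref{th_bar}. Let $F$ be
bounded and Borel, and suppose that for some $\eta,K\geq0$:
\begin{equation}\label{modF}
|F(x)-F(x')|\leq\eta+K|x-x'|^\gamma\qquad\mbox{for all }\;x,x'\notin\D.
\end{equation}
Then for all $\epsilon>0$ and all $x,x'\in\R^N$:
\begin{equation}\label{modu}
|u_\epsilon(x)-u_\epsilon(x')|\leq
2\eta+3K\Big(|x-x'|+\frac{2\epsilon}{\kappa}\Big)^\gamma.
\end{equation}
\end{theorem}

\begin{proof}
{\bf 1.} Suppose first that $x'\notin\D$. By (\ref{cork}) there is $\xi$ with
$|\xi-x'|\leq2\epsilon/\kappa$ and $\mathrm{dist}(\xi,\D)\geq2\epsilon$. Let $w$ be
the barrier of Theorem \ref{th_bar}, centred at $\xi$. By (\ref{modF}), the two
inequalities $\pm(u_\epsilon-F(\xi))\leq\eta+Kw$ hold outside $\D$. By Lemma
\ref{comp} they hold everywhere. Applying them at $x$ and at $x'$, we obtain:
$$|u_\epsilon(x)-u_\epsilon(x')|\leq2\eta+2K|x-\xi|^\gamma+K|x'-\xi|^\gamma,$$
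which implies (\ref{modu}).

\smallskip

{\bf 2.} In general we compare $u_\epsilon$ with its translates, as in \cite{FT} and
\cite[Lemma 9.1]{Lew}. Fix $a\in\R^N$ and put
$\lambda=2\eta+3K(|a|+2\epsilon/\kappa)^\gamma$. Both $u_\epsilon(\cdot+a)$ and
$u_\epsilon+\lambda$ solve $v=\A_\epsilon v$ in $G=\D\cap(\D-a)$. If $x\notin G$,
then one of the points $x$, $x+a$ lies outside $\D$, so
$u_\epsilon(x+a)\leq u_\epsilon(x)+\lambda$ by step 1. Lemma \ref{comp} extends this
inequality to all $x$. Since $a$ is arbitrary, (\ref{modu}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is contained in Theorem \ref{th_dpp} and Lemma \ref{game}.

In part (ii), every $\eta>0$ admits a constant $K$ for which (\ref{modF}) holds.
Indeed, choose $\delta>0$ so that $|F(x)-F(x')|\leq\eta$ when $|x-x'|\leq\delta$, and
take $K=2\|F\|_\infty\delta^{-\gamma}$. We conclude by the usual Arzel\`a--Ascoli
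argument (compare \cite[Lemma 4.2]{MPR}). Since
$\|u_{\epsilon_k}\|_\infty\leq\|F\|_\infty$, we may pass to a subsequence that
converges at every point of $\mathbb{Q}^N$. Cover $\bar\D$ by finitely many balls of
radius $t$ with rational centres. As all $u_{\epsilon_k}$ agree outside $\D$,
estimate (\ref{modu}) gives:
$$\limsup_{j,k\to\infty}\|u_{\epsilon_j}-u_{\epsilon_k}\|_\infty\leq4\eta+6Kt^\gamma.$$
Letting $t\to0$ and then $\eta\to0$, we see that the subsequence converges uniformly
in $\R^N$. Its limit $u$ satisfies $|u(x)-u(x')|\leq2\eta+3K|x-x'|^\gamma$ for every
pair $(\eta,K)$ as above, so it is uniformly continuous. By Theorem \ref{th_visc},
$u$ is a viscosity solution of (\ref{dir}).
\end{proof}

\begin{remark}
The proof gives slightly more than Theorem \ref{main}. The exterior cone condition
may be replaced by (\ref{cork}). Also, if $F$ is $\gamma$-H\"older continuous with
constant $K$, one can take $\eta=0$, and then every limit $u$ is $\gamma$-H\"older
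continuous in $\R^N$ with constant $3K$.
\end{remark}

\end{document}
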